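# A short elementary proof that F-sets of every width exist when q ≠ 2, 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giannoni proved that for every prime power $q\ne2,3$ and every $r\ge1$ there is an infinite, non-trivial $F$-set of width exactly $r$ in $\mathbb F_q[X]$. We give a short proof that uses only the basic structure of finite fields. Dirichlet's theorem for $\mathbb F_q[X]$ is replaced by the explicit irreducible polynomials $(X^{\ell^k}+1)^{m^i}-\zeta$. The same polynomials give a non-trivial $F$-set of infinite width, so the width conjecture of Ferraguti and Micheli holds in full for $q\neq2,3$.

## 1. Introduction

Let $I_q$ be the set of monic irreducible polynomials in $\mathbb F_q[X]$. For $A\subseteq I_q$ put

$$A'=\{P\in I_q:\ P\mid f-f(0)\text{ for some }f\in A\},$$

and let $A^{(0)}=A$ and $A^{(n+1)}=(A^{(n)})'$. The set $A$ is an *$F$-set* if $A'\subseteq A$, and it is *non-trivial* if $A\ne I_q$. The *width* $w(A)$ of an $F$-set is the least $n$ for which $A^{(n)}$ is finite, or $\infty$ if there is no such $n$.

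These are the definitions of [1, 3, 4]. Indeed, the nullity of an $F$-set $A$ is $A\setminus A'$, so $A^{(0)}\supseteq A^{(1)}\supseteq\cdots$ is its nullity filtration.

**Theorem** (Giannoni [4])**.** *Let $q\ne2,3$ be a prime power. For every integer $r\ge1$ there is an infinite, non-trivial $F$-set in $\mathbb F_q[X]$ of width exactly $r$.*

### Previous work

Andrade, Miller, Pratt and Trinh [1] introduced $F$-sets and constructed infinite non-trivial ones for primes $q\equiv2,5\pmod 9$. Ferraguti and Micheli [3] did so for all $q$. They also defined width, and conjectured that non-trivial $F$-sets of arbitrary width exist over every finite field. They obtained widths $1$ and $2$ for $q\neq2,3$. They obtained infinite width for $q\equiv3\pmod4$, for $q\equiv5\pmod 8$, and for the primes treated in [1].

To my knowledge, the only previous proof of the Theorem is Giannoni's. It builds long chains of irreducibles with Dirichlet's theorem for $\mathbb F_q[X]$ and lifts them with an irreducibility criterion quoted from [3]. It bounds the width by a factor-descent lemma, proved with multiplicative orders and lifting the exponent. Finally it passes to a tail of the nullity filtration to make the width exact.

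### What is new

We keep Giannoni's sets $A_d$, and the idea from [3, 4] of copying a chain by the substitutions $X\mapsto X^{\ell^k}$. The proof is simpler in three ways.

1. **Dirichlet's theorem is not needed.** The chains are given by a closed formula, and the divisibility they require is just $U-\zeta\mid U^m-1$ for $\zeta^m=1$ (Lemma 3). This is the main new idea.
2. **The order and valuation computations are not needed.** One Frobenius identity gives both the irreducibility criterion and, by a short induction, the factor descent (Lemmas 1 and 2). These statements are known: see [2], [3, Proposition 4.1] and [4, Sections 3 and 4]. We prove them from scratch.
3. **No tail is needed.** The width of $A_d$ grows by at most $1$ at each step, so the sets $A_d$ themselves attain every finite width. Non-triviality then comes for free.

Section 2 contains the whole proof. It assumes only that $\mathbb F_q^*$ is cyclic and that conjugates over a finite field are obtained by iterating the Frobenius map.

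There are two by-products. Width $r$ is attained by $A_d$ for some $d\le(q-1)^{r-1}$, and infinite width occurs for every $q\ne2,3$ (Section 3).

## 2. Proof of the Theorem

Let $\ell$ be an odd prime factor of $q-1$ if there is one. Otherwise $q-1$ is a power of $2$ that is at least $4$, and we take $\ell=2$. The map

$$\chi(c)=c^{(q-1)/\ell}\qquad(c\in\mathbb F_q^*)$$

is a homomorphism into the group of $\ell$-th roots of unity in $\mathbb F_q$. In both cases $\chi(-1)=1$.

**Lemma 1.** *Let $f\in I_q$ with $f\ne X$, and let $e=\deg f$.*

*(a) If $\chi(f(0))=1$, then every irreducible factor of $f(X^\ell)$ has degree $e$.*

*(b) If $\chi(f(0))\ne1$, then $f(X^{\ell^k})$ is irreducible for every $k\ge0$.*

*Proof.* Let $\beta$ be any root of $f(X^\ell)$. Then $\alpha=\beta^\ell$ is a root of $f$, so $\beta\ne0$ and $\mathbb F_q(\beta)\supseteq\mathbb F_q(\alpha)=\mathbb F_{q^e}$. Multiplying the roots $\alpha,\alpha^q,\dots,\alpha^{q^{e-1}}$ of $f$ gives $(-1)^ef(0)=\alpha^{(q^e-1)/(q-1)}$. Since $\chi(-1)=1$,

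$$\omega:=\chi(f(0))=\alpha^{(q^e-1)/\ell}=\beta^{q^e-1}.$$

Thus $\beta^{q^e}=\omega\beta$, and the conjugates of $\beta$ over $\mathbb F_{q^e}$ are $\beta,\omega\beta,\omega^2\beta,\dots$.

If $\omega=1$, then $\beta$ has degree $e$ over $\mathbb F_q$, which proves (a). If $\omega\ne1$, then $\beta$ has degree $e\ell$, so $f(X^\ell)$ is irreducible. It has the same constant term as $f$, so (b) follows by iteration. ∎

For $d\ge0$ define

$$A_d=\{X\}\cup\{f\in I_q:\ f=g(X^{\ell^k})\text{ for some }k\ge0\text{ and }g\in\mathbb F_q[X]\text{ with }\deg g\le d\}.$$

Then $\{X\}=A_0\subseteq A_1\subseteq A_2\subseteq\cdots$.

**Lemma 2.** *For every $d\ge0$ we have $A_{d+1}'\subseteq A_d$. In particular, every $A_d$ is an $F$-set.*

*Proof.* Any $f\in A_{d+1}$ satisfies $f-f(0)=X^{\ell^k}h(X^{\ell^k})$ for some $k\geq0$ and some $h\ne0$ with $\deg h\le d$. So it suffices to prove the following.

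$(*)$ *If $h\ne0$ and $\deg h\le d$, then every $P\in I_q$ dividing $h(X^{\ell^k})$ lies in $A_d$.*

We use induction on $k$. The cases $k=0$ and $P=X$ are clear, so let $k\ge1$ and $P\ne X$. Replacing $h$ by a suitable irreducible factor, we may assume that $h\in I_q$. Then $h\neq X$, because $P\ne X$.

If $\chi(h(0))\ne1$, then $P=h(X^{\ell^k})\in A_d$ by Lemma 1(b). Suppose instead that $\chi(h(0))=1$. The polynomial $P$ divides $h_1(X^{\ell^{k-1}})$ for some irreducible factor $h_1$ of $h(X^\ell)$. By Lemma 1(a), $\deg h_1=\deg h\le d$, so $P\in A_d$ by induction. ∎

Let $m$ be the largest power of $\ell$ dividing $q-1$.

**Lemma 3.** *For every $n\ge0$ we have $w(A_{m^n})>n$.*

*Proof.* Choose $\zeta\in\mathbb F_q^*$ of order $m$. Since $m\nmid(q-1)/\ell$, we have $\chi(-\zeta)=\chi(\zeta)\ne1$. The identity

$$1-\zeta=-\zeta\,(1-\zeta^{-1})$$

shows that $\chi(1-\zeta)$ and $\chi(1-\zeta^{-1})$ are not both $1$. Replacing $\zeta$ by $\zeta^{-1}$ if necessary, we therefore have

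$$\chi(-\zeta)\ne1\qquad\text{and}\qquad\chi(1-\zeta)\ne1 .$$

By Lemma 1(b) applied to $X-\zeta$, the polynomial $X^{m^i}-\zeta$ is irreducible for every $i\geq 0$. Hence so is its translate $(X+1)^{m^i}-\zeta$, whose constant term is $1-\zeta$. By Lemma 1(b) again,

$$G_{i,k}=(X^{\ell^k}+1)^{m^i}-\zeta$$

is irreducible for all $i,k\ge0$, and so it lies in $A_{m^i}$.

Put $U=(X^{\ell^k}+1)^{m^i}$. Since $\zeta^m=1$,

$$G_{i,k}=U-\zeta\quad\text{divides}\quad U^m-1=G_{i+1,k}-G_{i+1,k}(0).\tag{1}$$

Starting from $G_{n,k}\in A_{m^n}$ and applying (1) $n$ times, we get $G_{0,k}\in (A_{m^n})^{(n)}$ for every $k$. As $\deg G_{0,k}=\ell^k$, this set is infinite. ∎

*Proof of the Theorem.* The operation $A\mapsto A'$ preserves inclusions, so $w(A)\le w(B)$ for $F$-sets $A\subseteq B$. Hence Lemma 2 gives

$$w(A_{d+1})\le w(A_{d+1}')+1\le w(A_d)+1 .$$

The sequence $w(A_0),w(A_1),\dots$ therefore starts at $0$ and grows by at most $1$ at each step. By Lemma 3, $w(A_{m^{r-1}})\ge r$. So $w(A_d)=r$ for some $d\le m^{r-1}$.

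This $F$-set $A_d$ is infinite because $r\ge1$. It is non-trivial because $w(I_q)\ge w(A_{m^r})>r$. ∎

**Example.** For $q=5$ we have $\ell=2$ and $m=4$, and we may take $\zeta=3$. The chains consist of the polynomials $(X^{2^k}+1)^{4^i}-3$.

## 3. A by-product: infinite width

This section is not needed for the Theorem.

**Corollary.** *For $q\ne2,3$, the set $B=\{f(X+1):f\in A_1\}$ is a non-trivial $F$-set of infinite width.*

*Proof.* The set $B$ consists of the irreducible polynomials of the form $g=(X+1)^{\ell^k}-b$ with $k\geq0$ and $b\in\mathbb F_q$. For such $g$,

$$g-g(0)=(X+1)^{\ell^k}-1.$$

By $(*)$ with $h=X-1$, every monic irreducible factor of $X^{\ell^k}-1$ lies in $A_1$. So every monic irreducible factor of $g-g(0)$ lies in $B$, and $B$ is an $F$-set.

The set $B$ contains $G_{i,0}$ for all $i\ge0$. By (1) and induction on $n$, so does every $B^{(n)}$. Hence $w(B)=\infty$.

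Finally, $A_1\ne I_q$ because $w(A_1)\le1<w(I_q)$. The substitution $X\mapsto X+1$ permutes $I_q$, so $B\ne I_q$. ∎

The set $\{X\}$ has width $0$. Thus, for $q\ne2,3$, every value in $\{0,1,2,\dots\}\cup\{\infty\}$ is the width of a non-trivial $F$-set. Over $\mathbb F_2$ and $\mathbb F_3$, infinite width was already known [3, Theorem 5.1(b)], so infinite width occurs over every finite field. Like [4], this paper does not decide whether positive finite widths occur over $\mathbb F_2$ and $\mathbb F_3$.
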